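\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{MT}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\acts}{\curvearrowright}
\newcommand{\act}{\mathrm{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{The normal form for Poisson Hamiltonian spaces from a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Frejlich--M\u{a}rcu\c{t} normal form for proper,
infinitesimally free Hamiltonian actions on Poisson manifolds. The Hamiltonian space and its
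local model are realized as two hypersurfaces of one Dirac manifold, whose kernel is a line
field. Following these lines from one hypersurface to the other gives the isomorphism.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let
\begin{equation}\label{eq:ham}
G\acts (M,\pi)\stackrel{\mu}{\rmap}\gg^*
\end{equation}
be a \emph{Poisson Hamiltonian space}: the Lie group $G$ preserves the Poisson structure $\pi$,
the map $\mu$ is equivariant, and each $v\in\gg$ acts by the vector field
$\act_M(v)=\pi^{\sharp}\dd\langle\mu,v\rangle$. When the action is infinitesimally free,
$P:=\mu^{-1}(0)$ is a submanifold, and the inclusion $i:P\to M$ endows it with the Dirac
structure $L_P:=i^!\Gr(\pi)$.

Frejlich and M\u{a}rcu\c{t} \cite{FM} showed that, for proper actions, $G\acts(P,L_P)$
determines \eqref{eq:ham} near $P$. Their model lives on an invariant open neighborhood $U$ of
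$P=P\times\{0\}$ in $P\times\gg^*$. It depends on a \emph{generalized connection}, that is, a
one-form $\alpha\in\Omega^1(U)$ such that
\begin{enumerate}[a)]
\item $\alpha$ is invariant under the diagonal action;
\item $\alpha(\act_U(v))=\langle\pr_2,v\rangle$ for all $v\in\gg$;
\item $\alpha$ is zero at every point of $P$.
\end{enumerate}
The basic example is $\widetilde{\theta}:=\langle\pr_2,\pr_1^*\theta\rangle$, for a principal
connection $\theta\in\Omega^1(P;\gg)$, such as the orthogonal projection onto the orbit
directions for an invariant metric. The \emph{local model} is the Dirac structure
\[
L_{\alpha}:=\mathcal{R}_{-\dd\alpha}\,\pr_1^!L_P\qquad\text{on } U.
\]
We reprove their theorem in its general form \cite[Section 3]{FM}.

\begin{MT}[Frejlich--M\u{a}rcu\c{t}]
Suppose that the action in \eqref{eq:ham} is proper and infinitesimally free, and let
$\alpha\in\Omega^1(U)$ be any generalized connection. There are an invariant open set
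$P\subset O\subset U$ and an equivariant open embedding $\varphi:O\to M$ such that
\[
\varphi^!\Gr(\pi)=L_{\alpha}|_O,\qquad \mu\circ\varphi=\pr_2,\qquad \varphi|_P=\mathrm{id}_P.
\]
In particular, $L_{\alpha}|_O$ is the graph of a Poisson structure with moment map $\pr_2$, and
$\varphi$ is an isomorphism of Poisson Hamiltonian spaces onto an invariant neighborhood of $P$.
\end{MT}

The version stated in the introduction of \cite{FM} is the following special case. For
symplectic $M$, the model in it is the minimal coupling of Sternberg and Weinstein
\cite{Sternberg,Weinstein}.

\begin{corollary}\label{cor:principal}
Suppose that the action is proper and free. Let $(S:=P/G,\pi_S)$ be the reduced Poisson
manifold, $p:P\times\gg^*\to S$ the projection, and $\theta$ a principal connection on $P$. Then
the conclusion above holds with $\mathcal{R}_{-\dd\widetilde{\theta}}\,p^!\Gr(\pi_S)$ in place of
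$L_{\alpha}$.
\end{corollary}

The proof in \cite{FM} has two stages. A flow by Courant automorphisms identifies $M$ with the
model of \emph{some} generalized connection, which is given by an integral along the flow. A Moser
argument, with a second flow, then replaces that connection by the prescribed one. The two
alternative proofs indicated in \cite{FM} also require such a correction.

Here $\alpha$ is built in from the start. We work on the space
$\{(x,\xi,t)\mid\mu(x)=t\xi\}$ used in \cite{FM}, on which the pullback of $\pi$ has moment map
$t\xi$. A gauge transformation by $-\dd((1-t)\alpha)$ adds $(1-t)\xi$ to it, so that the moment
map becomes $\xi$ and no longer degenerates at $t=0$. The resulting Dirac structure restricts to
$L_{\alpha}$ at $t=0$ and to $\Gr(\pi)$ at $t=1$, and near $P\times\{0\}\times\RR$ its kernel is a
line field transverse to the levels of $t$. The flow along this line field is $\varphi$. The
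relation to earlier work is described at the end of Section \ref{sec:theorem}.

\subsection*{Conventions}

The signs are those of \cite{FM}. For a $\gg^*$-valued function $\nu$ we write
$\nu_v:=\langle\nu,v\rangle$. A Dirac structure on $N$ is a subbundle $L\subset TN\oplus T^*N$ of
rank $\dim N$ which is isotropic for the pairing, and involutive for the bracket, given by
\[
\langle u+\eta,u'+\eta'\rangle=\eta(u')+\eta'(u),\qquad
[u+\eta,u'+\eta']=[u,u']+\mathscr{L}_u\eta'-\iota_{u'}\dd\eta .
\]
Graphs, gauge transformations and pullbacks are defined by
\[
\Gr(\pi)=\{\pi^{\sharp}\eta+\eta\},\quad
\mathcal{R}_{\omega}L=\{u+\eta+\iota_u\omega\mid u+\eta\in L\},\quad
f^!L=\{u+f^*\eta\mid f_*u+\eta\in L\}.
\]
These formulas give $(f\circ h)^!=h^!f^!$ and
$f^!\mathcal{R}_{\omega}=\mathcal{R}_{f^*\omega}f^!$. We quote two standard facts, and no result
of \cite{FM}.
\begin{enumerate}[(A)]
\item If $L$ is a Dirac structure on $N$, then so is $\mathcal{R}_{\omega}L$ for every closed
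two-form $\omega$, and so is $f^!L$ for every map $f$ \emph{transverse} to $L$, meaning that
$\mathrm{Im}\,f_*+\pr_T(L)=TN$ along $f$ \cite{Bursztyn,Meinrenken}. This is already needed to
define the model.
\item A closed invariant submanifold of a proper $G$-manifold has an invariant tubular
neighborhood \cite[Theorem 4.4]{Kankaanrinta}. In particular, it is a smooth equivariant retract
of an invariant open set.
\end{enumerate}

\section{Preliminary remarks}

\subsection*{Transversality}

Let the action in \eqref{eq:ham} be infinitesimally free. Since
$\langle\mu_*\pi^{\sharp}\eta,v\rangle=-\eta(\act_M(v))$, the map
$\mu_*\pi^{\sharp}:T_x^*M\to\gg^*$ has injective transpose, and so it is onto. Therefore
\begin{equation}\label{eq:transverse}
\mu\ \text{is a submersion},\qquad TM=\ker\mu_*+\mathrm{Im}\,\pi^{\sharp}.
\end{equation}
In particular $P$ is a closed invariant submanifold with $TP=\ker\mu_*|_P$, and $L_P$ and
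$L_{\alpha}$ are Dirac structures by (A).

\subsection*{Dirac manifolds over a line}

\begin{lemma}\label{lem:line}
Let $(W,D)$ be a Dirac manifold and $t:W\to\RR$ a submersion. Let $W'$ be the set of points at
which, for all tangent vectors $w$ and all $c\in\RR$,
\begin{equation}\label{eq:nondeg}
w+c\,\dd t\in D\ \text{ and }\ \dd t(w)=0\qquad\Longrightarrow\qquad w=0\ \text{ and }\ c=0.
\end{equation}
Then $W'$ is open, and at each of its points exactly one tangent vector $Y$ satisfies
\[
Y\in D,\qquad \dd t(Y)=1.
\]
The vector field $Y$ on $W'$ is smooth, and its flow preserves $D$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:nondeg} expresses the injectivity of the bundle map
\[
\Psi:D\rmap(\ker\dd t)^*\oplus\RR,\qquad w+\eta\mapsto(\eta|_{\ker\dd t},\,\dd t(w)).
\]
Both bundles have rank $\dim W$, so $W'$ is the open set where $\Psi$ is invertible. There, the
smooth section $\Psi^{-1}(0,1)$ has the form $Y+c\,\dd t$ with $\dd t(Y)=1$. Its pairing with
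itself is $2c$, so $c=0$. This gives existence, uniqueness and smoothness of $Y$.

For every section $e$ of $D$ we have $\mathscr{L}_Ye=[Y,e]\in\Gamma(D)$. In coordinates in which
$Y=\partial_s$, a local frame of $D$ thus solves a linear system
$\partial_se_j=\sum_lc_{jl}e_l$, and so its span does not depend on $s$.
\end{proof}

\section{The interpolating Dirac structure}\label{sec:interpolation}

We now assume the hypotheses of the Main Theorem. By (B), after replacing $M$ by an invariant
neighborhood of $P$, there is an equivariant retraction $r:M\to P$. Put
\[
W:=\{(x,\xi,t)\in M\times\gg^*\times\RR\ \mid\ \mu(x)=t\xi,\ \ (r(x),\xi)\in U\},
\]
with the action $g(x,\xi,t)=(gx,g\xi,t)$, and regard $\xi$ and $t$ as functions on $W$. The set
$W$ is open in the pullback of the submersion $\mu$ along $(\xi,t)\mapsto t\xi$. Hence it is a
manifold, and $(\xi,t):W\to\gg^*\times\RR$ is a submersion. Using the equivariant maps
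\[
q:W\to M,\quad q(x,\xi,t)=x,\qquad\qquad k:W\to U,\quad k(x,\xi,t)=(r(x),\xi),
\]
we define
\begin{equation}\label{eq:D}
\sigma:=(1-t)\,k^*\alpha,\qquad
D:=\mathcal{R}_{-\dd\sigma}\,q^!\Gr(\pi)
=\{w+q^*\eta-\iota_w\dd\sigma\ \mid\ q_*w=\pi^{\sharp}\eta\}.
\end{equation}
If $\mu_*u=0$, then $(u,0,0)$ is tangent to $W$. So $q$ is transverse to $\Gr(\pi)$ by
\eqref{eq:transverse}, and $D$ is a Dirac structure by (A). It is $G$-invariant by a).

Write $W_s$ for the level $\{t=s\}$. Two of the levels can be read off from the definitions:
\begin{itemize}
\item $W_0=U$. On it $q=i\circ\pr_1$ and $\sigma$ pulls back to $\alpha$, so $D$ pulls back to
$L_{\alpha}$. Here $\xi=\pr_2$.
\item $W_1$ is identified by $q$ with the open set $\{x\mid (r(x),\mu(x))\in U\}\subset M$. On it
$\sigma$ pulls back to zero, so $D$ pulls back to $\Gr(\pi)$. Here $\xi=\mu$.
\end{itemize}

\begin{proposition}\label{prop:D}
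The Dirac structure $D$ has the following properties.
\begin{enumerate}[1)]
\item $\act_W(v)+\dd\xi_v\in\Gamma(D)$ for all $v\in\gg$.
\item At every point of $Z:=P\times\{0\}\times\RR\subset W$, the vector $\partial_t=(0,0,1)$
belongs to $D$.
\item At every point of $Z$, condition \eqref{eq:nondeg} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
1) By a) and b), $\sigma$ is invariant and $\sigma(\act_W(v))=(1-t)\xi_v$. Cartan's formula and
the equation $\mu\circ q=t\xi$ give
\begin{equation}\label{eq:key}
q^*\dd\mu_v-\iota_{\act_W(v)}\dd\sigma=\dd(t\xi_v)+\dd\big((1-t)\xi_v\big)=\dd\xi_v .
\end{equation}
Now take $w=\act_W(v)$ and $\eta=\dd\mu_v$ in \eqref{eq:D}.

2) By c), at points of $Z$ we have $k^*\alpha=0$, and hence $\dd\sigma=(1-t)k^*\dd\alpha$. Since
$q_*\partial_t=0$ and $k_*\partial_t=0$, we can take $w=\partial_t$ and $\eta=0$ in \eqref{eq:D}.

3) Let $z=(x,0,t)\in Z$, and let $w+c\,\dd t\in D_z$ with $\dd t(w)=0$. By \eqref{eq:D}, there is
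$\eta\in T_x^*M$ with
\begin{equation}\label{eq:eta}
q_*w=\pi^{\sharp}\eta,\qquad q^*\eta-\iota_w\dd\sigma=c\,\dd t .
\end{equation}
Pairing $w+c\,\dd t$ with the sections in 1) gives $\dd\xi(w)=0$. So $w=(u,0,0)$, and tangency to
$W$ means that $\mu_*u=0$. Thus $w$ lies in $T_zZ=T_xP\oplus\RR\partial_t$.

The form $\sigma$ pulls back to zero on $Z$, hence so does $\dd\sigma$. Restricting the second
equation in \eqref{eq:eta} to $T_zZ$ therefore yields $c=0$ and $\eta|_{T_xP}=0$.

Consequently $\eta=\dd\mu_v$ at $x$ for some $v\in\gg$, and $u=\act_M(v)_x$. As $G$ fixes
$0\in\gg^*$, this says that $w=\act_W(v)_z$. By \eqref{eq:key}, the second equation in
\eqref{eq:eta} now reads $(\dd\xi_v)_z=0$. Since $\xi$ is a submersion, $v=0$, and so $w=0$.
\end{proof}

\section{The normal form theorem}\label{sec:theorem}

\begin{proof}[Proof of the Main Theorem]
Apply Lemma \ref{lem:line} to $(W,D)$ and $t$, and let $\phi^s$ be the flow of $Y$ on $W'$. It
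preserves $D$, and $t\circ\phi^s=t+s$. Moreover:
\begin{itemize}
\item $\phi^s$ is equivariant. Indeed, $D$ and $t$ are invariant, hence so are $W'$ and, by
uniqueness, $Y$.
\item $\phi^s$ preserves $\xi$. Indeed, $\dd\xi_v(Y)=\langle Y,\act_W(v)+\dd\xi_v\rangle=0$ by
item 1) of Proposition \ref{prop:D}.
\item $\phi^s(x,0,0)=(x,0,s)$ for all $x\in P$ and $s\in\RR$. Indeed, $Z\subset W'$ by item 3),
and $Y=\partial_t$ along $Z$ by item 2) and uniqueness.
\end{itemize}
The set $O$ of points of $W_0\cap W'$ at which $\phi^1$ is defined is therefore an invariant open
neighborhood of $P$ in $W_0$, and $\phi^1$ restricts to an equivariant open embedding
$O\to W_1$. This embedding matches the pullbacks of $D$ to the two levels, as well as the
restrictions of $\xi$. By the description of $W_0$ and $W_1$ in Section
\ref{sec:interpolation}, the map $\varphi:=q\circ\phi^1|_O$ satisfies
\[
\varphi^!\Gr(\pi)=L_{\alpha}|_O,\qquad\mu\circ\varphi=\pr_2,\qquad\varphi|_P=\mathrm{id}_P.
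\qedhere
\]
\end{proof}

\subsection*{Earlier proofs}

The closest argument is the original one in \cite{FM}, which builds on \cite{Frejlich}. The space
$W$ and the structure $q^!\Gr(\pi)$ are taken from there. They are an instance of the deformation
to the normal cone, as used for transversals in \cite{BBLM}. The computations for items 1) and 3)
of Proposition \ref{prop:D} extend to all $t$ those made for the model alone in
\cite[Proposition 9]{FM}.

Lemma \ref{lem:line} is not new either. Condition \eqref{eq:nondeg} says that $D$ is a coupling
Dirac structure over $\RR$, and $Y$ spans its horizontal distribution; see
\cite{Vorobjev,Vaisman,Wade,BF}. It is a geometric form of Moser's method \cite{Moser}. A path
that joins a Poisson structure to its model by combining a rescaling with a gauge transformation
was used around symplectic leaves in \cite{CM,Marcut}.

What we add is the gauge term $\dd((1-t)k^*\alpha)$ in \eqref{eq:D}, together with the observation
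that the kernel of $D$ then solves the whole problem. Without this term, $\partial_t$ has to be
lifted to a section of $q^!\Gr(\pi)$ with a nonzero cotangent part. In \cite{FM} one then has to
construct an equivariant Ehresmann connection and pull it back (Lemmas 5 and 7 there), integrate
the lift to Courant automorphisms, show that the one-form accumulated along the flow is a
generalized connection, and prove with a second flow that all models are isomorphic
(Proposition 11 there). None of these steps is needed above. Also, that the model is Poisson near
$P$ comes out as a conclusion.

Of the two other routes indicated in \cite{FM}, the first replaces the first stage by the
linearization of Euler-like vector fields and the normal form around Dirac transversals
\cite[Theorem 5.1]{BLM}. The second requires an equivariant version of the uniqueness of
coisotropic embeddings \cite{Geudens}, which rests on Poisson sprays and dual pairs. In both, the
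gauge term that first appears is an integral along a flow, and must afterwards be exchanged for
the prescribed one.

Finally, the retraction $r$ serves only to extend $\alpha$ from $W_0$ to $W$. If $\alpha$ comes
from the restriction to $P$ of a principal connection $\theta$ on $M$, one can use
$\sigma=(1-t)\langle\xi,q^*\theta\rangle$ and dispense with (B).

\section{Free actions}

For Corollary \ref{cor:principal} it only remains to rewrite the model in terms of the reduced
Poisson structure of \cite{MR}. We include the standard argument.

\begin{proof}[Proof of Corollary \ref{cor:principal}]
Invariant functions on $M$ are closed under the Poisson bracket, so $M/G$ is a Poisson manifold.
For such a function $f$ we have $\dd\mu_v(\pi^{\sharp}\dd f)=-\dd f(\act_M(v))=0$, so
$\pi^{\sharp}\dd f$ is tangent to $P$. Hence $S\subset M/G$ is a Poisson submanifold, and this
defines $\pi_S$. Let $p_S:P\to S$ be the projection. The bundle $p_S^!\Gr(\pi_S)$ is spanned by
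the sections
\[
(\pi^{\sharp}\dd f)|_P+i^*\dd f\quad(f\in C^{\infty}(M)^G),\qquad\quad
\act_P(v)=(\pi^{\sharp}\dd\mu_v)|_P+i^*\dd\mu_v\quad(v\in\gg).
\]
All of them lie in $L_P$, which has the same rank. Thus $L_P=p_S^!\Gr(\pi_S)$, and so
$L_{\widetilde{\theta}}=\mathcal{R}_{-\dd\widetilde{\theta}}\,p^!\Gr(\pi_S)$. Apply the Main
Theorem with $\alpha=\widetilde{\theta}$.
\end{proof}

\end{document}
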